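\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\tr}{\triangleright}

\begin{document}

\title{Multivariate Alexander quandles and the identities of group conjugation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The identities satisfied by the operation $x \tr y=y^{-1}xy$ in all groups have no finite basis. In fact they have no basis in finitely many variables, and no finite set of them implies all those in two variables. The proofs use spindles built from multivariate Alexander quandles.
\end{abstract}

\section{Introduction}

A \emph{magma} is a set with one binary operation, which we denote $\tr$. A \emph{term} is an expression built from variables using $\tr$. Omitted parentheses associate to the left, so $x \tr y \tr z$ means $(x \tr y) \tr z$. An \emph{identity} is an equation between two terms, and it \emph{follows} from a set $\Sigma$ of identities if it holds in every magma that satisfies $\Sigma$. A \emph{basis} for a set of identities is a subset from which they all follow.

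\begin{definition}
Consider the following conditions on a magma, in which $x,y,z$ denote arbitrary elements.
\begin{align*}
& \mathrm{(Q1)} \quad x \tr x=x\\
& \mathrm{(Q2)} \quad \text{the right translation } x \mapsto x \tr y \text{ is bijective}\\
& \mathrm{(Q3)} \quad (x \tr y) \tr z=(x \tr z) \tr (y \tr z)
\end{align*}
The magma is a \emph{spindle} if it satisfies \textup{(Q1)} and \textup{(Q3)}, a \emph{rack} if it satisfies \textup{(Q2)} and \textup{(Q3)}, and a \emph{quandle} if it satisfies all three.
\end{definition}

Every group is a quandle under $x \tr y=x^y=y^{-1}xy$. An \emph{identity of conjugation} is an identity that holds for this operation in all groups. Joyce \cite{J} proved that if $\tr^{-1}$ is admitted as a second operation, then the quandle axioms account for all equations satisfied by conjugation. With only one operation the situation is different. Dr\'apal, Kepka and Mus\'ilek \cite{DKM} and Larue \cite{L} discovered identities of conjugation that do not follow from (Q1) and (Q3). In our notation, the example of \cite{DKM} is
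\begin{equation}
\label{dkm}
x \tr (y \tr (y \tr x))=x \tr (x \tr y) \tr (y \tr x).
\end{equation}
Larue found infinitely many such identities, and Dehornoy \cite{D1} obtained restrictions on their form, subject to a conjecture. These results leave open the possibility that some finite list implies all the others. The question whether the identities of conjugation have a finite basis is the subject of a paper of Stanovsk\'y \cite{S}, and to our knowledge it has remained open. We show that the answer is no.

Our main tool is an operation that Traldi \cite{T} introduced in order to associate quandles with the multivariate Alexander modules of links. Let $M$ be a module over a commutative ring $R$, and let $\phi:M \to R$ be linear. For $v,w \in M$, put $\lambda(v)=\phi(v)+1$ and
\[
v \tr w=vT_w=\lambda(w)v-\phi(v)w.
\]
Thus $T_w$ is a linear map, written on the right. Traldi \cite[Sec.\ 2]{T} showed that $\tr$ makes $U(\phi)=\{v \in M \mid \lambda(v) \text{ is a unit}\}$ a quandle. It is convenient to describe this quandle using the group that appears in the Magnus embedding \cite{Mag}.

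\begin{proposition}
\label{group}
The product $v \circ w=\lambda(w)v+w$ makes $U(\phi)$ a metabelian group, with identity element $0$ and conjugation operation $\tr$. The map $\lambda:U(\phi) \to R^{\times}$ is a homomorphism, and $w \mapsto T_w$ is a right action of $U(\phi)$ on $M$ that preserves $\phi$.
\end{proposition}

Let $\Xi$ be a finite set of \emph{letters}, $F=F(\Xi)$ the free group on $\Xi$, and $\Lambda=\Lambda_{\Xi}=\mathbb{Z}[t_{\xi}^{\pm1} \mid \xi \in \Xi]$. We call $P \in \Lambda$ \emph{normalized} if $P(1,\dots,1)=1$. Substituting monomials for the indeterminates of a normalized polynomial yields another normalized polynomial, and in particular a nonzero one. If $\theta:F \to U(\phi)$ is a homomorphism, then $P(\theta)$ denotes the value of $P$ at $t_{\xi}=\lambda(\theta(\xi))$.

The next proposition says that outside a hypersurface, a product of conjugates of letters determines the linear span of its factors.

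\begin{proposition}
\label{span}
Suppose $a_1 \cdots a_p=b_1 \cdots b_q$ in $F$, where each $a_i$ and each $b_j$ is conjugate to a letter. Then there is a normalized $P \in \Lambda$ with the following property.
\begin{itemize}
\item[$(*)$] If $\phi$ is a linear functional on a vector space over any field, and $\theta:F \to U(\phi)$ is a homomorphism with $P(\theta) \neq 0$, then $\theta(a_1),\dots,\theta(a_p)$ span the same subspace as $\theta(b_1),\dots,\theta(b_q)$.
\end{itemize}
\end{proposition}

This suggests enlarging the quandle so that its elements keep track of spans.

\begin{definition}
\label{model}
Let $K$ be a field and $\tau=(\tau_1,\dots,\tau_N) \in (K^{\times})^N$. Let $V=K^N$, with basis $e_1,\dots,e_N$, and define $\phi:V \to K$ by $\phi(e_i)=\tau_i-1$. Then $A(\tau)$ is the set of pairs $(v,W)$ such that $W$ is a subspace of $V$, $v \in W$ and $\lambda(v) \in \{\tau_1,\dots,\tau_N\}$, with the operation
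\[
(v,W) \tr (v',W')=(v \tr v',\,W+Kv').
\]
\end{definition}

\begin{proposition}
\label{holds}
Every $A(\tau)$ is a spindle. Moreover, for each identity of conjugation, with set of variables $\Xi$, there is a normalized $P \in \Lambda_{\Xi}$ such that the identity holds in $A(\tau)$ whenever $P$ has no zero in $\{\tau_1,\dots,\tau_N\}^{\Xi}$.
\end{proposition}

Two remarks may help to explain the use of these spindles.

\begin{remark}
Some condition on $\tau$ is needed in Proposition \ref{holds}. If $K=\mathbb{F}_3$ and $\tau=(-1,-1)$, then $A(\tau)$ has six elements, and the operation on first coordinates is $v \tr v'=-v-v'$. Let $x=(e_1,Ke_1)$ and $y=(e_2,Ke_2)$. As $e_2 \tr (e_2 \tr e_1)=e_1$, the left side of (\ref{dkm}) has second coordinate $Ke_1$. The right side has second coordinate $V$.
\end{remark}

\begin{remark}
As in \cite{T}, different orbits may carry different parameters $\tau_i$, and the parameter is constant on each orbit. An evaluation of an identity in $n$ variables therefore involves at most $n$ parameters. If there are $n+1$ parameters, any $n$ of which are algebraically independent, then no such evaluation can detect the relation among them.
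\end{remark}

Our main result is the following.

\begin{theorem}
\label{main}
The identities of conjugation have no finite basis. More precisely:
\begin{enumerate}
\item For every $n \geq 1$, there is a spindle that satisfies all identities of conjugation in at most $n$ variables, but fails to satisfy one in $n+1$ variables.
\item For every finite set $\Sigma$ of identities of conjugation, there is a finite spindle that satisfies $\Sigma$, but fails to satisfy an identity of conjugation in two variables.
\end{enumerate}
In both cases, the identity that fails may be chosen to hold in all racks.
\end{theorem}

A \emph{variety} is a class defined by identities. If a variety of magmas contains every group under conjugation, then all of its identities are identities of conjugation. Hence the last sentence of Theorem \ref{main} has this consequence.

\begin{corollary}
Suppose a variety of magmas contains every group under conjugation, and is contained in the variety generated by racks. Then its identities have no basis in finitely many variables. In particular, this is true of the varieties generated by quandles and by racks, with the single operation $\tr$.
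\end{corollary}

We also prove two extensions. The first allows terms to involve the group multiplication and the identity element, as in the theory of LD-monoids \cite{D2}.

\begin{theorem}
\label{mult}
Consider the identities in the operations $\tr$, $\cdot$ and $1$ that hold in all groups.
\begin{enumerate}
\item For every $n \geq 1$, there is one in $n+1$ variables that does not follow from those in at most $n$ variables.
\item No finite set of them implies all those in two variables.
\end{enumerate}
\end{theorem}

The second concerns conjugation in restricted classes of groups.

\begin{theorem}
\label{solv}
Let $\mathcal{G}$ be a class of groups that includes all solvable groups of derived length at most $3$. Then the identities in $\tr$ that hold throughout $\mathcal{G}$ have no basis in finitely many variables.
\end{theorem}

Proposition \ref{group} is verified in Sec.\ \ref{secgroup}. In Sec.\ \ref{secspan} we prove Proposition \ref{span} by deforming the Alexander quandle of an unlink, and in Sec.\ \ref{secholds} we deduce Proposition \ref{holds}. Theorems \ref{main}, \ref{mult} and \ref{solv} occupy Secs.\ \ref{secmain}, \ref{secmult} and \ref{secsolv}, respectively. Some remaining questions are mentioned in Sec.\ \ref{secend}.

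\section{Proposition \ref{group}}
\label{secgroup}

If $v,w \in M$ then
\begin{align*}
& \lambda(v \circ w)=\lambda(w)\phi(v)+\phi(w)+1=\lambda(v)\lambda(w) \quad \text{and}\\
& \phi(vT_w)=\lambda(w)\phi(v)-\phi(v)\phi(w)=\phi(v).
\end{align*}
By the first formula, both $(v \circ w) \circ w'$ and $v \circ (w \circ w')$ equal $\lambda(w)\lambda(w')v+\lambda(w')w+w'$. The element $0$ is an identity, and $v \in U(\phi)$ has inverse $-\lambda(v)^{-1}v$. So $U(\phi)$ is a group. It is metabelian, because the kernel of $\lambda:U(\phi) \to R^{\times}$ is the additive group $\ker \phi$. Using the second formula, we have
\begin{align*}
& w \circ (v \tr w)=\lambda(v)w+\lambda(w)v-\phi(v)w=v \circ w \quad \text{and}\\
& vT_wT_{w'}=\lambda(w')\big(\lambda(w)v-\phi(v)w\big)-\phi(v)w'=vT_{w \circ w'}.
\end{align*}
As $T_0$ is the identity map, this completes the proof. \qed

\section{Products of conjugates of letters}
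\label{secspan}

Let $M$ be the free $\Lambda$-module with basis $\{e_{\xi} \mid \xi \in \Xi\}$, and let $\phi(e_{\xi})=t_{\xi}-1$. This is the Alexander module of an unlink, and $U(\phi)$ is its total multivariate Alexander quandle \cite{T}. We write $g \mapsto [g]$ for the homomorphism $F \to U(\phi)$ with $[\xi]=e_{\xi}$. Notice that $[\xi^g]=e_{\xi}T_{[g]}$ becomes $e_{\xi}$ when all the indeterminates are set equal to $1$.

We first treat products in which no letter is repeated. The argument adapts the familiar fact that a product of reflections with independent roots determines the span of those roots (see \cite{Ca}). For use in Sec.\ \ref{secsolv}, we work modulo the third derived subgroup $F'''$.

\begin{lemma}
\label{distinct}
Let $\xi_1,\dots,\xi_p$ be distinct letters. Suppose $a_i$ is conjugate in $F$ to $\xi_i$ for each $i$, the elements $b_1,\dots,b_p$ are conjugate to the same letters in some order, and $a_1 \cdots a_p \equiv b_1 \cdots b_p$ modulo $F'''$. Then there is a normalized $P \in \Lambda$ with property $(*)$.
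\end{lemma}

\begin{proof}
Adjoin an indeterminate $t_0$ to $\Lambda$ and a basis element $e_0$ to $M$, with $\phi(e_0)=t_0-1$. Call the resulting ring and free module $\Lambda'$ and $M'$. Let $k$ be the fraction field of $\Lambda'$, and let $Z$ be the kernel of $\phi$ on $k \otimes M'$.

Now adjoin an element $\epsilon$ with $\epsilon^2=0$. For $\xi \in \Xi$, define a $\Lambda'[\epsilon]$-linear endomorphism $S_{\xi}$ of $M'[\epsilon]$ by
\[
vS_{\xi}=t_{\xi}v-(\phi(v)+\epsilon v_{\xi})e_{\xi},
\]
where $v_{\xi}$ is the $e_{\xi}$ coordinate of $v$. Modulo $\epsilon$ this is $T_{[\xi]}$, so it is invertible. We obtain a right action $g \mapsto S_g$ of $F$, with $S_g \equiv T_{[g]}$ modulo $\epsilon$. By Proposition \ref{group}, $F''$ acts trivially modulo $\epsilon$. Any two automorphisms that are trivial modulo $\epsilon$ commute, so $F'''$ acts trivially.

Write $a_i=\xi_i^{g_i}$. Then
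\[
vS_{a_i}=t_{\xi_i}v-\psi_i(v)\,e_{\xi_i}S_{g_i}, \quad \text{where} \quad \psi_i(v)=\phi(vS_{g_i}^{-1})+\epsilon\,(vS_{g_i}^{-1})_{\xi_i}.
\]
As $T_{[g_i]}$ preserves $\phi$, we have $\psi_i=\phi+\epsilon f_i$ for some linear map $f_i:M' \to \Lambda'$. Also $e_{\xi_i}S_{g_i} \equiv [a_i]$ modulo $\epsilon$. After extending scalars to $k$, every $v \in Z$ therefore has $vS_{a_i}=t_{\xi_i}v-\epsilon f_i(v)[a_i]$. Applying this formula repeatedly, we see that every $v \in Z$ has
\begin{equation}
\label{firstorder}
vS_{a_1 \cdots a_p}=t_{\xi_1} \cdots t_{\xi_p}v-\epsilon \sum_{i=1}^{p} t_{\xi_1} \cdots t_{\xi_{i-1}}f_i(v)\,[a_i]T_{[a_{i+1}]} \cdots T_{[a_p]}.
\end{equation}
The vector $[a_i]T_{[a_{i+1}]} \cdots T_{[a_p]}$ is a nonzero multiple of $[a_i]$ plus a linear combination of $[a_{i+1}],\dots,[a_p]$. So these $p$ vectors have the same span as $[a_1],\dots,[a_p]$.

We claim that the restrictions of $f_1,\dots,f_p$ to $Z$ are linearly independent. Consider the elements
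\[
z_j=(t_0-1)e_{\xi_j}-(t_{\xi_j}-1)e_0 \in Z \cap M',
\]
and set $t_{\xi}=1$ for every $\xi \in \Xi$. Then $z_j$ becomes $(t_0-1)e_{\xi_j}$. The submodule generated by $\{e_{\xi} \mid \xi \in \Xi\}$ is invariant under every $S_g$. After the specialization, $\phi$ vanishes on this submodule and every $S_g$ acts on it trivially modulo $\epsilon$. Hence $\psi_i(e_{\xi_j})$ becomes $\epsilon$ if $i=j$, and $0$ otherwise. It follows that $\det(f_i(z_j))$ specializes to $(t_0-1)^p \neq 0$, proving the claim.

Consequently, as $v$ ranges over $Z$, the coefficient of $\epsilon$ in (\ref{firstorder}) ranges over the whole $k$-span of $[a_1],\dots,[a_p]$. The same argument applies to $b_1,\dots,b_p$. As $S_{a_1 \cdots a_p}=S_{b_1 \cdots b_p}$, the $[a_i]$ and the $[b_j]$ have the same $k$-span.

Let $D_a \in \Lambda$ be the determinant of the $p \times p$ matrix whose $(i,j)$ entry is the $e_{\xi_j}$ coordinate of $[a_i]$. Define $D_b$ in the same way, listing the letters in the order given by $b_1,\dots,b_p$. Both matrices become identity matrices when all indeterminates equal $1$, so $P=D_aD_b$ is normalized. By Cramer's rule,
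\begin{equation}
\label{cramer}
P[b_j] \in \sum_i \Lambda[a_i] \quad \text{and} \quad P[a_j] \in \sum_i \Lambda[b_i] \qquad \text{for } 1 \leq j \leq p.
\end{equation}

Finally, suppose $V$ is a vector space over a field $K$, $\phi_V:V \to K$ is linear, and $\theta:F \to U(\phi_V)$ is a homomorphism. Let $\rho:\Lambda \to K$ be the ring homomorphism with $\rho(t_{\xi})=\lambda(\theta(\xi))$, and let $\sigma:M \to V$ be the $\rho$-semilinear map with $\sigma(e_{\xi})=\theta(\xi)$. Then $\phi_V\sigma=\rho\phi$, so $\sigma$ respects the product $\circ$. It follows that $\sigma([g])=\theta(g)$ for all $g \in F$. Applying $\sigma$ to (\ref{cramer}) gives $(*)$.
\end{proof}

Repeated letters are handled with a cancellation diagram, a standard device in the study of equations in free groups (cf.\ \cite{Cu}).

\begin{lemma}
\label{relabel}
Under the hypothesis of Proposition \ref{span}, $p=q$. Moreover, there are a finite set $\Xi'$, a homomorphism $\pi:F(\Xi') \to F(\Xi)$ that sends letters to letters, and an equality $a'_1 \cdots a'_p=b'_1 \cdots b'_p$ in $F(\Xi')$ with the following properties.
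\begin{enumerate}
\item For each $i$, $\pi(a'_i)=a_i$ and $\pi(b'_i)=b_i$.
\item The $a'_i$ are conjugate to distinct letters, and the $b'_i$ are conjugate to the same letters in some order.
\end{enumerate}
\end{lemma}

\begin{proof}
Write each $a_i$ as a word $g^{-1}\xi g$ and each $b_j^{-1}$ as a word $g^{-1}\xi^{-1}g$. Call these words \emph{blocks}, and call their middle positions \emph{centers}. Concatenate the blocks, without cancelling, to form the word $a_1 \cdots a_pb_q^{-1} \cdots b_1^{-1}$. Fix a sequence of free cancellations that reduces it to the empty word.

Form a graph whose vertices are the positions in this word. Join two positions by a red edge if they cancel each other, and by a blue edge if they are distinct and symmetrically placed within one block. Every edge joins two occurrences of one letter, with opposite exponents. Every vertex meets one red edge, and every vertex other than a center meets one blue edge. So each component is a cycle containing no center, or a path whose ends are its only centers. The edges of such a path alternate in color, beginning and ending with red. The path thus has odd length, and its ends have opposite exponents. That is, it joins the center of some $a_i$ to the center of some $b_j^{-1}$. In particular, $p=q$.

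Let $\Xi'$ be the set of components, and let $\pi$ send each component to the letter that occurs in it. Replace the letter in each position by the component containing that position, keeping its exponent. The blue edges guarantee that each block is still a conjugate of its center. The red edges guarantee that the same cancellations still reduce the whole word to the empty word. The new blocks give the required elements.
\end{proof}

To prove Proposition \ref{span}, apply Lemma \ref{distinct} to the equality provided by Lemma \ref{relabel}, obtaining $P' \in \Lambda_{\Xi'}$. Let $P$ be the result of replacing each $t_{\xi'}$ in $P'$ by $t_{\pi(\xi')}$. Then $P$ is normalized and $P(\theta)=P'(\theta\pi)$, so property $(*)$ for $P$ follows from property $(*)$ for $P'$. \qed

\section{Proposition \ref{holds}}
\label{secholds}

The operation of $A(\tau)$ is well defined, because $v \tr v' \in Kv+Kv'$ and $\lambda(v \tr v')=\lambda(v)$. In the first coordinate, (Q1) and (Q3) hold by Proposition \ref{group}. In the second coordinate, (Q1) holds because $v \in W$, and (Q3) asserts that
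\[
W+Kv'+Kv''=W+Kv''+K\big(\lambda(v'')v'-\phi(v')v''\big).
\]
This is true because $\lambda(v'') \neq 0$.

Now let $u=u'$ be an identity of conjugation. There are unique expressions
\[
u=\xi \tr u_1 \tr \dots \tr u_p \quad \text{and} \quad u'=\xi' \tr u'_1 \tr \dots \tr u'_q
\]
in which $\xi,\xi'$ are variables, $p,q \geq 0$, and the $u_i$ and $u'_j$ are terms. Let $a_i$ and $b_j$ be the values of $u_i$ and $u'_j$ in $F$. Each is conjugate to a letter, and $\xi^{a_1 \cdots a_p}=(\xi')^{b_1 \cdots b_q}$. Hence $\xi=\xi'$. The centralizer of $\xi$ in $F$ is generated by $\xi$, so after interchanging $u$ and $u'$ if necessary, we have
\[
a_1 \cdots a_p=\xi^{r}b_1 \cdots b_q
\]
with $r \geq 0$. Regard $\xi^r$ as a product of $r$ factors, and let $P$ be the polynomial that Proposition \ref{span} provides for this equality.

Suppose $P$ has no zero in $\{\tau_1,\dots,\tau_N\}^{\Xi}$. Assign an element $(v_{\eta},W_{\eta}) \in A(\tau)$ to each $\eta \in \Xi$, and define $\theta:F \to U(\phi)$ by $\theta(\eta)=v_{\eta}$. Then $P(\theta) \neq 0$. The values of $u$ and $u'$ have the same first coordinate, since $U(\phi)$ is a group. Their second coordinates are
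\[
W_{\xi}+\sum_i K\theta(a_i) \quad \text{and} \quad W_{\xi}+\sum_j K\theta(b_j).
\]
As $\theta(\xi) \in W_{\xi}$, these are equal by $(*)$. \qed

\section{Proof of Theorem \ref{main}}
\label{secmain}

We need equalities between products of conjugates for which the spans differ at special values of the parameters. For $m \in \mathbb{Z}$, let
\[
h_m(s,t)=1+m(s-1)(t-1).
\]

\begin{lemma}
\label{family}
Let $x,y$ be elements of a group $G$, and let $d=x^{-1}y^{-1}xy$. Then for every $m \in \mathbb{Z}$,
\begin{equation}
\label{rel}
x \cdot y^{d^m}=x^y \cdot y^{xyd^m}.
\end{equation}
If $\theta:G \to U(\phi)$ is a homomorphism, $s=\lambda(\theta(x))$ and $t=\lambda(\theta(y))$, then
\begin{equation}
\label{vec}
\theta(y^{d^m})=h_m(s,t)\,\theta(y)-m(t-1)^2\,\theta(x).
\end{equation}
\end{lemma}

\begin{proof}
Expanding shows that $xy=x^y \cdot y^{xy}$, so $d=x^{-1}x^y=y \cdot (y^{xy})^{-1}$. Conjugation by $d^m$ fixes $d$. Hence $x^{-1}x^y=y^{d^m} \cdot (y^{xyd^m})^{-1}$, which is (\ref{rel}).

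As $\theta(d) \in \ker \phi$, the equality $x^y=xd$ gives $\theta(x) \tr \theta(y)=\theta(x)+\theta(d)$. That is, $\theta(d)=(t-1)\theta(x)-(s-1)\theta(y)$. Also $\theta(d^m)=m\theta(d)$, so $\theta(y^{d^m})=\theta(y)-m(t-1)\theta(d)$, which is (\ref{vec}).
\end{proof}

The factors in (\ref{rel}) are written using inverses, which are not available in terms. The next lemma removes them by a common conjugation.

\begin{lemma}
\label{positive}
Let $\delta \in F$ be the product of all the letters, in some order. If $a \in F$ is conjugate to a letter, then for all sufficiently large $r$, $a^{\delta^r}$ is the value in $F$ of a term.
\end{lemma}

\begin{proof}
Let $E$ be the set of all $a \in F$ with the stated property. It contains the letters, because the set of values of terms is closed under conjugation by each letter. It is closed under $\tr$, because conjugation by $\delta^r$ is an automorphism. In particular, $E$ is closed under conjugation by each letter. By definition, it is also closed under conjugation by $\delta^{-1}$. If $\xi$ is a letter then $\delta=g\xi g'$ for positive words $g$ and $g'$, so $\xi^{-1}=g'\delta^{-1}g$. Thus $E$ is closed under conjugation by every element of $F$.
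\end{proof}

Observe that if $u_1,\dots,u_p,u'_1,\dots,u'_p$ are terms whose values in $F$ satisfy $u_1 \cdots u_p=u'_1 \cdots u'_p$, then for any variable $z$, the identity
\[
z \tr u_1 \tr \dots \tr u_p=z \tr u'_1 \tr \dots \tr u'_p
\]
holds in every rack. The reason is that, by (Q2) and (Q3), sending each element of a rack to its right translation is a $\tr$-homomorphism into a permutation group.

\medskip

\emph{Part 1.} When $m=-1$, (\ref{rel}) reads $x \cdot y^{(y^x)}=x^y \cdot y^x$. This is the group equality behind the examples of \cite{DKM,L}. Replace $x$ by $x_1 \cdots x_n$, and let $Y$ be the term $y \tr x_1 \tr \dots \tr x_n$. By the observation above, every rack satisfies
\begin{equation}
\label{long}
z \tr x_1 \tr \dots \tr x_n \tr (y \tr Y)=z \tr (x_1 \tr y) \tr \dots \tr (x_n \tr y) \tr Y.
\end{equation}
Setting $z=x_1$ gives an identity in $n+1$ variables.

Let $K=\mathbb{Q}(\tau_1,\dots,\tau_n)$ be a field of rational functions, let $s=\tau_1 \cdots \tau_n$, and let $\tau_{n+1}=s/(s-1)$. Then $h_{-1}(s,\tau_{n+1})=0$. As $s=\tau_{n+1}/(\tau_{n+1}-1)$, any $n$ of the elements $\tau_1,\dots,\tau_{n+1}$ generate $K$, and so are algebraically independent over $\mathbb{Q}$. A normalized polynomial in at most $n$ indeterminates therefore has no zero with all coordinates in $\{\tau_1,\dots,\tau_{n+1}\}$. By Proposition \ref{holds}, $A(\tau)$ satisfies every identity of conjugation in at most $n$ variables.

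Evaluate (\ref{long}), with $z=x_1$, at $x_i=(e_i,Ke_i)$ and $y=(e_{n+1},Ke_{n+1})$. Let $H=Ke_1+\dots+Ke_n$. By (\ref{vec}), the first coordinate of $y \tr Y$ is a multiple of $e_1 \circ \dots \circ e_n \in H$. So the second coordinate of the left side of (\ref{long}) is $H$. The second coordinate of the right side contains
\[
e_1 \tr e_{n+1}=\tau_{n+1}e_1-(\tau_1-1)e_{n+1},
\]
which is not in $H$. Hence the identity fails in $A(\tau)$.

\medskip

\emph{Part 2.} Let $P_1,\dots,P_l$ be the polynomials that Proposition \ref{holds} provides for the members of $\Sigma$. Choose $m \geq 2$ so that for each $i$, $m$ is greater than the sum of the absolute values of the coefficients of $P_i$.

The polynomial $h_m$ has degree one in $s$, with coprime nonzero coefficients $m(t-1)$ and $1-m(t-1)$. So it is irreducible in $\mathbb{Z}[s^{\pm1},t^{\pm1}]$, and
\[
R_m=\mathbb{Z}[s^{\pm1},t^{\pm1}]/(h_m)
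\]
is a domain. In lexicographic order the leading term of $h_m$ is $mst$, so the leading coefficient of every nonzero multiple of $h_m$ is divisible by $m$. It follows that $R_m$ has this property.
\begin{itemize}
\item[$(**)$] If monomials in $s,t$ are substituted for the indeterminates of any $P_i$, the result is nonzero in $R_m$. Also, $s^at^b \neq 1$ in $R_m$ whenever $(a,b) \neq (0,0)$.
\end{itemize}

Let $f \in R_m$ be the product of $s-1$ and all the values of $P_1,\dots,P_l$ at tuples with entries in $\{s,t\}$. Then $f \neq 0$, so $R_m[f^{-1}]$ is a nonzero, finitely generated commutative ring. Its quotient by a maximal ideal is a finite field $K$. Let $\tau_1,\tau_2 \in K^{\times}$ be the images of $s,t$. Then $\tau_1 \neq 1$, $h_m(\tau_1,\tau_2)=0$, and the finite spindle $A(\tau)$ satisfies $\Sigma$.

Let $F$ be free on $x$ and $y$, and let $\delta=xy$. By Lemma \ref{positive}, there is a positive multiple $r$ of the order of the finite group $U(\phi)$ for which
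\begin{equation}
\label{four}
x^{\delta^r}, \quad y^{d^m\delta^r}, \quad x^{y\delta^r} \quad \text{and} \quad y^{xyd^m\delta^r}
\end{equation}
are the values of terms $u_1,u_2,u'_1$ and $u'_2$, respectively. By (\ref{rel}), the two-variable identity
\[
x \tr u_1 \tr u_2=x \tr u'_1 \tr u'_2
\]
holds in every rack. Evaluate it at $x=(e_1,Ke_1)$ and $y=(e_2,Ke_2)$. The image of $\delta^r$ in $U(\phi)$ is trivial. So the first coordinate of $u_1$ is $e_1$, and by (\ref{vec}), the first coordinate of $u_2$ is a multiple of $e_1$. The left side therefore has second coordinate $Ke_1$. The second coordinate of the right side contains $e_1 \tr e_2=\tau_2e_1-(\tau_1-1)e_2 \notin Ke_1$. Hence the identity fails in $A(\tau)$. \qed

\section{Conjugation with multiplication}
\label{secmult}

In this section we prove Theorem \ref{mult}. Let $K,\tau,V$ and $\phi$ be as in Definition \ref{model}. Let $\Gamma$ be the multiplicative semigroup generated by $\tau_1,\dots,\tau_N$, and assume $1 \notin \Gamma$. Let $B(\tau)$ consist of the element $1=(0,\{0\})$ and all pairs $(v,W)$ such that $W$ is a subspace of $V$, $v \in W$ and $\lambda(v) \in \Gamma$. Define
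\[
(v,W) \cdot (v',W')=(v \circ v',\,W+W'), \qquad (v,W) \tr (v',W')=(vT_{v'},\,WT_{v'}).
\]

\begin{lemma}
\label{holds2}
Suppose an identity in $\tr$, $\cdot$ and $1$ holds in all groups. Then there is a normalized polynomial $P$, with one indeterminate for each variable, such that the identity holds in $B(\tau)$ whenever $P$ has no zero with all coordinates in $\Gamma \cup \{1\}$.
\end{lemma}

\begin{proof}
Expand each term as a formal product $\xi_1^{g_1} \cdots \xi_p^{g_p}$, with $\xi_i \in \Xi$ and $g_i \in F$, by the following rules. The term $1$ gives the empty product, a variable $\xi$ gives $\xi^1$, and $u \cdot u'$ gives the concatenation of the two expansions. To expand $u \tr u'$, multiply every exponent in the expansion of $u$ on the right by the value of $u'$ in $F$.

Assign $(v_{\xi},W_{\xi}) \in B(\tau)$ to each variable $\xi$, and let $\theta(\xi)=v_{\xi}$. By induction, a term with the expansion above has second coordinate $\sum_i W_{\xi_i}T_{\theta(g_i)}$. For each $\xi$, either $\phi(v_{\xi}) \neq 0$ or $W_{\xi}=\{0\}$, so $W_{\xi}=(W_{\xi} \cap \ker \phi)+Kv_{\xi}$. Each $T_{\theta(g_i)}$ acts on $\ker \phi$ as a nonzero scalar. Hence the second coordinate is
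\[
\sum_i (W_{\xi_i} \cap \ker \phi)+\sum_i K\theta(\xi_i^{g_i}).
\]
The expansions of the two sides of the identity are equal in $F$. Abelianizing shows that they involve the same letters $\xi_i$, so the first sum is the same for both. If $P$ is provided by Proposition \ref{span} and $P(\theta) \neq 0$, then the second sum is also the same for both. The first coordinates agree because $U(\phi)$ is a group.
\end{proof}

\emph{Part 1.} Now that a variable may stand for a product, we need a relation among the parameters that cannot be expressed using only $n$ monomials. Let $F$ be free on $x_1,\dots,x_n,y$, and denote the corresponding indeterminates by $t_1,\dots,t_n,t$. Put
\[
y_j=x_j \cdots x_ny, \qquad y_{n+1}=y, \qquad g_j=y_jy_{j-1} \cdots y_1, \qquad g_0=1.
\]
Then $y_j^{g_{j-1}}=y_j^{g_j}=x_j^{g_j}y_{j+1}^{g_j}$ for $1 \leq j \leq n$. So with $b=y^{g_n}$, we have $x_1 \cdots x_ny=x_1^{g_1} \cdots x_n^{g_n}b$. Let $c=yb^{-1}$. As $yb^{-1}=y^c(b^c)^{-1}$, it follows that
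\begin{equation}
\label{rel2}
x_1 \cdots x_n \cdot y^c=x_1^{g_1} \cdots x_n^{g_n} \cdot b^c.
\end{equation}

Let $q_j=\lambda([g_j])$. As $q_j/q_{j-1}=t_j \cdots t_nt$, the elements $t,q_1,\dots,q_n$ form a basis of the group of monomials of $\Lambda$. The $e_y$ coordinate of each $[y_j]$ is $1$, so the $e_y$ coordinate of $[g_n]=\sum_{j=1}^n q_{j-1}[y_j]$ is $1+q_1+\dots+q_{n-1}$. We have $[b]=q_ne_y-(t-1)[g_n]$, and as $y^c=y^{b^{-1}}$, we have $[y^c]=t^{-1}(e_y+(t-1)[b])$. Hence the $e_y$ coordinate of $[y^c]$ is $t^{-1}h$, where
\[
h=1+(t-1)q_n-(t-1)^2(1+q_1+\dots+q_{n-1}).
\]

The polynomial $h$ is irreducible, as it has degree one in $q_n$ with coprime nonzero coefficients. Let $K$ be the fraction field of $\Lambda/(h)$, and let $\tau$ be the image of $(t_1,\dots,t_n,t)$. The monomials $t,t^2,q_1,\dots,q_n$ all occur in $h$, so its Newton polytope has dimension $n+1$. The Newton polytope of a product is the Minkowski sum of those of its factors. Therefore no nonzero polynomial whose monomials lie in a subgroup of rank at most $n$ is divisible by $h$. This shows that $1 \notin \Gamma$. By Lemma \ref{holds2}, it also shows that $B(\tau)$ satisfies every identity of groups in $\tr$, $\cdot$ and $1$ that has at most $n$ variables.

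By Lemma \ref{positive}, conjugating all the factors of (\ref{rel2}) by a suitable $\delta^r$ turns them into values of terms in $\tr$. The result is an identity in $n+1$ variables that holds in all groups. Evaluate it in $B(\tau)$ at $x_i=(e_i,Ke_i)$ and $y=(e_{n+1},Ke_{n+1})$, and let $\theta:F \to U(\phi)$ be given by the first coordinates. Every term in $\tr$ alone then has a value of the form $(v,Kv)$. Let $H=Ke_1+\dots+Ke_n$. As $h=0$ in $K$, we have $\theta(y^c) \in H$, so the left side has second coordinate $HT_{\theta(\delta^r)}$. The second coordinate of the right side contains $\theta(x_1^{g_1})T_{\theta(\delta^r)}$. But $\theta(x_1^{g_1}) \notin H$, as its $e_{n+1}$ coordinate is $1-\tau_1 \neq 0$. So the identity fails.

\medskip

\emph{Part 2.} Given a finite set of identities, let $P_1,\dots,P_l$ be provided by Lemma \ref{holds2}, and choose $m$ and $R_m$ as in Sec.\ \ref{secmain}. Let $K$ be the fraction field of $R_m$, and let $\tau$ be the image of $(s,t)$. By $(**)$, $B(\tau)$ is defined and satisfies the given identities. For large $r$, choose terms $u_1,u_2,u'_1,u'_2$ in $\tr$ with the values (\ref{four}). Then $u_1 \cdot u_2=u'_1 \cdot u'_2$ holds in all groups. At $x=(e_1,Ke_1)$ and $y=(e_2,Ke_2)$, the second coordinate of the left side is $(Ke_1)T_{\theta(\delta^r)}$, by (\ref{vec}). That of the right side contains $(e_1 \tr e_2)T_{\theta(\delta^r)}$, so the two sides differ. \qed

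\section{Solvable groups}
\label{secsolv}

In this section we prove Theorem \ref{solv}. Lemma \ref{relabel} is not available modulo $F'''$, so we use a magma that discards the span whenever a parameter is repeated. We also need a theorem of Mal'cev \cite{Mal}: two commuting elements of a free solvable group either both lie in the last nontrivial term of the derived series, or are powers of a common element. It follows that the centralizer of a letter $\xi$ in $F/F'''$ is generated by $\xi$.

Fix $n \geq 1$, and let $K$, $\tau$, $V$ and $\phi$ be as in the proof of part 1 of Theorem \ref{main}. The elements $\tau_1,\dots,\tau_{n+1}$ are distinct. Let $Q=\{v \in V \mid \lambda(v) \in \{\tau_1,\dots,\tau_{n+1}\}\}$. Let $L$ consist of a symbol $\infty$ and all pairs $(J,W)$, where $J \subseteq \{\tau_1,\dots,\tau_{n+1}\}$ and $W$ is a subspace of $V$. Extend the quandle operation of $Q$ to the disjoint union $C=Q \cup L$ as follows. If $\beta \in L$, then $\alpha \tr \beta=\alpha$ for every $\alpha \in C$. If $v \in Q$, then $\infty \tr v=\infty$ and
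\[
(J,W) \tr v=
\begin{cases}
(J \cup \{\lambda(v)\},\,W+Kv) & \text{if } \lambda(v) \notin J,\\
\infty & \text{if } \lambda(v) \in J.
\end{cases}
\]

Evaluate (\ref{long}) at $z=(\emptyset,\{0\})$, $x_i=e_i$ and $y=e_{n+1}$. No parameter is repeated on either side, and the calculation of Sec.\ \ref{secmain} shows that the two resulting subspaces differ. So (\ref{long}) fails in $C$, although it holds throughout $\mathcal{G}$. As $n$ is arbitrary, it remains only to show that $C$ satisfies every identity $u=u'$ that has at most $n$ variables and holds throughout $\mathcal{G}$.

Decompose $u$ and $u'$ as in Sec.\ \ref{secholds}. The identity holds in $F/F'''$, so $u$ and $u'$ begin with the same variable $\xi$, and
\begin{equation}
\label{cong}
a_1 \cdots a_p \equiv \xi^rb_1 \cdots b_q \pmod{F'''}
\end{equation}
for some $r \in \mathbb{Z}$. Assign elements of $C$ to the variables. Define $\theta:F \to U(\phi)$ by sending each variable to its assigned value if that value lies in $Q$, and to $0$ otherwise. By induction, a term whose first variable is assigned to $L$ has its value in $L$. Likewise, the value of a term whose first variable is assigned to $Q$ is the image under $\theta$ of its value in $F$. As $\theta$ is trivial on $F'''$, the identity is satisfied if $\xi$ is assigned to $Q$. It is also satisfied if $\xi$ is assigned the value $\infty$.

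Suppose $\xi$ is assigned the value $(J,W)$. Apply to (\ref{cong}) the endomorphism of $F$ that kills the letters assigned to $L$ and fixes the others. This does not change images under $\theta$. It kills $\xi^r$, and it kills precisely those factors $a_i,b_j$ that correspond to terms with values in $L$. Such terms act trivially in $C$, so we may discard them. What remains is a congruence modulo $F'''$ between two products of conjugates of letters. Abelianizing shows that the same letters occur on both sides, with the same multiplicities.

If the parameter of a remaining factor lies in $J$, or if two remaining factors on one side have the same parameter, then $u$ and $u'$ both have the value $\infty$. Otherwise the letters on each side are distinct, and Lemma \ref{distinct} provides a normalized polynomial $P$ in the indeterminates of the letters assigned to $Q$. There are at most $n$ of these letters, and any $n$ of the $\tau_i$ are algebraically independent, so $P(\theta) \neq 0$. By $(*)$, the two sides add the same subspace to $W$. They also add the same parameters to $J$, so $u$ and $u'$ have the same value. \qed

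\section{Conclusion}
\label{secend}

We close with four observations.

1. The number of variables in part 2 of Theorem \ref{main} cannot be reduced, because every identity in one variable follows from (Q1).

2. For the equality $x \cdot y^{(y^x)}=x^y \cdot y^x$, the determinants $D_a$ and $D_b$ of Lemma \ref{distinct} are $t_x+t_y-t_xt_y$ and $t_x+t_y-1$. The same two polynomials appear in the calculation of the Alexander module of Milnor's link in \cite[Sec.\ 7]{T}. It would be interesting to know which pairs $D_a,D_b$ occur in general.

3. Conjugation in abelian groups has the basis $x \tr y=x$, and Theorem \ref{solv} covers every bound on derived length from $3$ upward. Our argument does not decide the remaining case, conjugation in metabelian groups.

4. We have not given an explicit infinite basis for the identities of conjugation. Nor have we addressed the word problem for free spindles, which is discussed in \cite{D3}. The spindles $A(\tau)$ separate many terms that no rack can separate, so they may be of use in that problem.

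\begin{thebibliography}{99}

\bibitem{Ca} R. W. Carter, Conjugacy classes in the Weyl group, Compositio Math. \textbf{25} (1972), 1--59.

\bibitem{Cu} M. Culler, Using surfaces to solve equations in free groups, Topology \textbf{20} (1981), 133--145.

\bibitem{D1} P. Dehornoy, A conjecture about conjugacy in free groups, Discuss. Math. Algebra Stochastic Methods \textbf{19} (1999), 75--112.

\bibitem{D2} P. Dehornoy, \emph{Braids and Self-Distributivity}, Progress in Mathematics 192, Birkh\"auser, Basel, 2000.

\bibitem{D3} P. Dehornoy, Some aspects of the SD-world, arXiv:1711.09792.

\bibitem{DKM} A. Dr\'apal, T. Kepka and M. Mus\'ilek, Group conjugation has non-trivial LD-identities, Comment. Math. Univ. Carolin. \textbf{35} (1994), 219--222.

\bibitem{J} D. Joyce, A classifying invariant of knots, the knot quandle, J. Pure Appl. Algebra \textbf{23} (1982), 37--65.

\bibitem{L} D. M. Larue, Left-distributive idempotent algebras, Comm. Algebra \textbf{27} (1999), 2003--2029.

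\bibitem{Mag} W. Magnus, On a theorem of Marshall Hall, Ann. of Math. \textbf{40} (1939), 764--768.

\bibitem{Mal} A. I. Mal'cev, On free soluble groups, Soviet Math. Dokl. \textbf{1} (1960), 65--68.

\bibitem{S} D. Stanovsk\'y, On equational theory of group conjugation, in \emph{Contributions to General Algebra 15}, Heyn, Klagenfurt, 2004, 177--185.

\bibitem{T} L. Traldi, Multivariate Alexander quandles, I. The module sequence of a link, J. Knot Theory Ramifications \textbf{29} (2020), 2050009.

\end{thebibliography}

\end{document}
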